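\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A maximality principle for log-concave counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Liu recently gave a fully polynomial randomized approximation scheme
(FPRAS) for every network of constraints with log-concave generating
polynomials. We prove the converse: if $f$ is \emph{any} multiaffine polynomial
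with nonnegative rational coefficients that is not log-concave, then networks
built from $f$ and finitely many log-concave constraints are NP-hard to
approximate, even within an exponential factor. For homogeneous $f$, one fixed
polynomial in five variables, together with pinning, suffices.

As a consequence, the FPRAS for matroid intersection does not extend to the
intersection of two strongly log-concave distributions. For multiaffine
Lorentzian polynomials $p,q$ in $m$ variables, it is NP-hard to approximate
\[
\sum_{S\subseteq[m]}p_S\,q_S
\]
within a factor $c^m$, where $c>1$ is an absolute constant. This holds even when
both supports are partition matroids.

The proof uses a log-concave constraint that replaces a subset by a uniformly
random subset of the same size. We show that this averaging amplifies an
arbitrarily small failure of log-concavity until every nonnegative function can
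be simulated.
\end{abstract}

\section{Introduction}

A \emph{signature} on a finite set $A$ of \emph{ports} is a nonzero multiaffine
polynomial $g=\sum_{S\subseteq A}g_Sx^S$ with nonnegative coefficients. It is
\emph{log-concave} if $\log g$ is concave on the positive orthant, and its
\emph{dual} is $g^*=\sum_Sg_{A\setminus S}\,x^S$. Basis generating polynomials
of matroids are log-concave \cite{AOV,BH}. The longstanding problem of
approximately counting the common bases of two matroids was solved in 2026
\cite{OpenAI,CL}, and Chen and Liu proved the following more general statement
\cite[Section~1.1]{CL}. If $p,q$ are log-concave signatures on $[m]$, then
\begin{equation}\label{eq:CL}
\sum_{S\subseteq[m]}p_S\,q_{[m]\setminus S}
\quad\text{has an FPRAS.}
\end{equation}
Their algorithm takes coefficient oracles, one set in each support, and a bound
on the ratio between nonzero coefficients. Its running time is polynomial in
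$m$, the logarithm of that bound, and the inverse accuracy.

This raises two questions. The first concerns the complement in \eqref{eq:CL}.
It is harmless for matroids, because the dual of a matroid is a matroid. But
the intersection of two weighted families is normalized by $\sum_Sp_Sq_S$, and
log-concavity is not preserved by duality. Is the intersection of two
log-concave distributions tractable? The second question is whether
log-concavity is the true boundary. Is there any further constraint that can be
admitted alongside the log-concave ones?

We show that both answers are negative unless $\mathrm{NP}=\mathrm{RP}$.

To state the results, let a \emph{network} be a finite multigraph with a
signature $g_v$ at each vertex $v$, whose ports are the edge ends at $v$. In a
\emph{configuration}, every edge is \emph{taken} by exactly one of its two
ends. The weight of a configuration is $\prod_v(g_v)_{S_v}$, where $S_v$ is the
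set of ports taken at $v$. The total weight is
\begin{equation}\label{eq:Z}
Z=\Big[\prod_ex_e\Big]\prod_vg_v ,
\end{equation}
where both ends of the edge $e$ carry the variable $x_e$ and the bracket
extracts a coefficient. For a finite set $\cF$ of rational signatures, $Z(\cF)$
denotes the problem of computing \eqref{eq:Z} for a given network over $\cF$.
Every Boolean Holant problem with nonnegative weights has this form: subdivide
each edge by the signature $1+xy$.

A \emph{gadget} is a network in which some ports are left free. For a gadget,
\eqref{eq:Z} is a multiaffine polynomial in the free ports. We write
$\gen{\cF}$ for the set of signatures that are limits of positive multiples of
gadget polynomials over $\cF$. By continuity, $\gen{\gen{\cF}}=\gen{\cF}$.

Our main tool is the family of \emph{averaging signatures}
\begin{equation}\label{eq:T}
T_{N,k}(u_1,\dots,u_N;x_1,\dots,x_k)
:=\sum_{a=0}^{\min(N,k)}e_{N-a}(u)\,\frac{e_a(x)}{\binom ka},
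\end{equation}
where $e_a$ is the elementary symmetric polynomial. They are Lorentzian, and
hence log-concave (Lemma~\ref{lem:T}). Let $\cB$ consist of all $T_{N,k}$ and
all nonzero affine forms with nonnegative rational coefficients. In particular,
$\cB$ contains the one-port signatures $\delta_0:=1$ and $\delta_1:=x$, and the
five-port signature
\[
\tau:=T_{3,2}
=u_1u_2u_3+\tfrac12(u_1u_2+u_1u_3+u_2u_3)(x_1+x_2)+(u_1+u_2+u_3)x_1x_2 .
\]

The first structural result treats homogeneous signatures, for which $\tau$
alone detects every failure of log-concavity.

\begin{theorem}\label{thm:hom}
If the homogeneous signature $f$ is not log-concave, then
$\gen{f,\tau,\delta_0,\delta_1}$ contains every homogeneous signature.
\end{theorem}

Our main analytic result removes the homogeneity assumption.

\begin{theorem}\label{thm:gen}
If the signature $f$ is not log-concave, then $\gen{\cB\cup\{f\}}$ contains
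every signature.
\end{theorem}

Neither statement involves a complexity assumption. The link to computation is
a routine gap reduction.

\begin{theorem}\label{thm:gap}
Let $\cF$ be a set of rational signatures such that $\gen{\cF}$ contains every
homogeneous signature. There are a finite $\cF_0\subseteq\cF$ and $c>1$ such
that it is NP-hard to approximate $Z(\cF_0)$ within a factor $c^n$ on networks
with $n$ vertices and $Z>0$. Unless $\mathrm{NP}=\mathrm{RP}$, no
polynomial-time algorithm samples configurations of these networks, in
proportion to their weight, within total variation distance $1/2$.
\end{theorem}

The classification now follows. Part (a) is due to Chen and Liu, and we include
it to display the dichotomy.

\begin{theorem}\label{thm:main}
Let $f$ be a rational signature.
\begin{itemize}
\item[\rm(a)] If $f$ is log-concave, then $Z(\cF\cup\{f\})$ has an FPRAS for
every finite set $\cF$ of rational log-concave signatures.
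\item[\rm(b)] If $f$ is not log-concave, there are a finite set
$\cF\subset\cB$ of log-concave signatures and $c>1$ such that it is NP-hard to
approximate $Z(\cF\cup\{f\})$ within a factor $c^n$. If $f$ is homogeneous, one
may take $\cF=\{\tau,\delta_0,\delta_1\}$.
\end{itemize}
Moreover, there is an absolute constant $c>1$ with the following property.
Given multiaffine Lorentzian polynomials $p,q$ in $m$ variables, it is NP-hard
to approximate
\begin{equation}\label{eq:had}
\sum_{S\subseteq[m]}p_S\,q_S
\end{equation}
within a factor $c^m$. This remains true when each of $p,q$ is given as a
product of copies of $\tau$, $x+y$ and $x$ on disjoint sets of variables.
\end{theorem}

\begin{proof}
For (a), take the set of all ports as ground set. Let $p=\prod_vg_v$, and let
$q$ be the product of $x_h+x_{h'}$ over all edges $\{h,h'\}$. Both are
log-concave, and $Z$ is the sum in \eqref{eq:CL}. Part (b) follows from
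Theorems~\ref{thm:hom}, \ref{thm:gen} and~\ref{thm:gap}.

For the last claim, consider
\[
\tau^*=x_1x_2+\tfrac12(x_1+x_2)\,e_1(u)+e_2(u).
\]
Setting $x_i=s$ and $u_j=t$ gives $s^2+3st+3t^2$. This form is positive
definite, so it is not log-concave on the positive quadrant, and neither is
$\tau^*$ on its orthant. By (b), the problem
$Z(\{\tau^*,\tau,\delta_0,\delta_1\})$ is hard within an exponential factor.

Given an instance, place the copies of $\tau^*$ on the right and all other
vertices on the left. Subdivide each edge whose ends lie on the same side by a
vertex on the opposite side, with signature $x+y$. This does not change $Z$,
and the new network is bipartite with $m=O(n)$ edges. Let $p$ be the product of
the left signatures and $r$ the product of the right ones. Then
$Z=\sum_Sp_S\,r_{[m]\setminus S}$, which is \eqref{eq:had} with $q=r^*$. Since
$(\tau^*)^*=\tau$ and $(x+y)^*=x+y$, both $p$ and $q$ have the stated form.
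They are Lorentzian because products of Lorentzian polynomials are Lorentzian
\cite{BH}.
\end{proof}

The support of $\tau$ consists of all $3$-subsets of its five ports. The
supports of $p$ and $q$ are therefore partition matroids, whose common bases
are easy to find and to count approximately. All the hardness in \eqref{eq:had}
comes from the weights $1$ and $\frac12$ in $\tau$.

Our results do not classify networks in which the auxiliary signatures are
restricted to matroids or to real stable polynomials. We also do not know
whether \eqref{eq:had} can be approximated within \emph{some} simply
exponential factor for all Lorentzian $p,q$ given by oracles.

\subsection*{Related work}

The closest work is that of Chen and Liu \cite{CL}. Besides \eqref{eq:CL}, they
prove an extension to pairs of measures whose spectral curvatures have a
nonnegative sum. They show that this threshold cannot be lowered: for each
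$\delta>0$ they construct hard instances with curvature sum above $-\delta$.
That result exhibits \emph{some} hard measures near the boundary.
Theorem~\ref{thm:main} shows that \emph{every} signature outside the
log-concave class is hard in combination with that class.

Earlier algorithms covered the permanent \cite{JSV} and a single log-concave
distribution \cite{ALOV}. Simply exponential approximations to \eqref{eq:had}
were known for real stable polynomials \cite{AO} and for matroids \cite{AOV}.
Both of these classes are closed under duality. Polynomials with Lorentzian
duals were studied by Ross, S\"uss and Wannerer \cite{RSW}. To our knowledge,
the approximability of \eqref{eq:had} for two Lorentzian polynomials had not
been determined.

Closing a set of constraints under gadgets and limits follows the theory of
functional and Holant clones \cite{BDGJM,BG}. Cai, Liu and Lu \cite{CLL} proved
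hardness for the six-vertex model when its weights violate a triangle
inequality. The chain in Lemma~\ref{lem:chain} amplifies a violation of this
kind, as in their work. The new step there is to produce such a violation from
an arbitrary homogeneous $f$ that is not log-concave.

The signatures \eqref{eq:T} come from the polarization operator, which Br\"and\'en
and Huh \cite{BH} showed to preserve the Lorentzian property. The function
$\Phi$ in Lemma~\ref{lem:profile} is, up to a linear term, the logarithm of a
normalized capacity introduced by Gurvits \cite{Gurvits}. He proved that it is
concave when the polynomial is log-concave, and we use the converse. Gadgets
with two coexisting phases are a standard source of hardness in approximate
counting \cite{DFJ,Sly}.

\section{Proofs}

We use two operations throughout. Write a signature as $P=P_0+yP_1$, where $y$
is a port. Joining $y$ to the port $u$ of the signature $u+\ell(z)$, with
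$\ell$ affine in new variables, gives $P_0+\ell(z)P_1$. This is the
\emph{substitution} $y\mapsto\ell(z)$. Joining $y$ to $\delta_1$ gives $P_0$,
and joining it to $\delta_0$ gives $P_1=\partial_yP$.

Next, let $z_1,\dots,z_N$ be a block of ports of $P$, and let $\sum_aP_as^a$ be
the result of setting them all equal to $s$. Here each $P_a$ is a polynomial in
the other ports. Joining the block to the $u$-ports of $T_{N,k}$ gives
\begin{equation}\label{eq:avg}
\sum_{a\le k}P_a\,\frac{e_a(x_1,\dots,x_k)}{\binom ka},
\end{equation}
because a monomial $z^S$ is paired with the monomial $u^{[N]\setminus S}$. We
call this \emph{averaging the block into $k$ ports}.

\subsection{Theorems \ref{thm:hom} and \ref{thm:gap}}

\begin{lemma}[Operations generated by $\tau$]\label{lem:ops}
The class $\gen{\tau,\delta_0,\delta_1}$ contains all nonzero linear forms with
nonnegative coefficients. Any class $\gen{\cF}$ with
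$\tau,\delta_0,\delta_1\in\cF$ is closed under the following operations,
whenever the result is nonzero: substitution of such a linear form, averaging
a block into one or two ports, and differentiation in a nonnegative direction.
\end{lemma}

\begin{proof}
We have $\partial_{u_2}\partial_{u_3}\tau=u_1+\frac12(x_1+x_2)$. Setting $x_2=0$
gives $u+\frac12x$. Exchanging the two ports of $u+\lambda x$ and multiplying
by a constant gives $u+\lambda^{-1}x$, so we also have $u+2x$. Hence the
substitutions $y\mapsto2z$ and $y\mapsto z_1+\dots+z_j$ can be performed.

To average $N\ge3$ ports into two, apply $\tau$ to the first three. Then apply
$\tau$ to the two resulting ports and the fourth port, and so on. Each step
preserves the number of ports taken from the block and the total weight, except
that it kills the terms in which this number reaches three. The last step
symmetrizes, so the result is \eqref{eq:avg} with $k=2$. A smaller block is
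first padded with ports of copies of $\delta_0$. To average into one port,
average into two, set $x_2=0$, and substitute $x_1\mapsto2x$.

Substituting $y\mapsto z_1+\dots+z_j$ and averaging into one port performs
$y\mapsto jz$. By exchanging ports and taking limits, we obtain $u+\lambda x$
for all $\lambda>0$. This gives all the linear substitutions, and applying them
to $\delta_1$ gives all the linear forms.

Finally, let $v\ge0$. Substitute $y_i\mapsto z_i+v_is_i$ in $P$ and average the
block $(s_i)$ into one port $s$. The result is $P(z)+s\,\partial_vP(z)$, from
which we extract the coefficient of $s$.
\end{proof}

\begin{lemma}[Amplification]\label{lem:chain}
If $f$ is homogeneous and not log-concave, then
$\gen{f,\tau,\delta_0,\delta_1}$ contains
$E_k:=s_1\cdots s_k+t_1\cdots t_k$ for every $k\ge1$.
\end{lemma}

\begin{proof}
The degree $d$ of $f$ is at least $2$. Choose $\xi>0$ and $w$ with
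$w^\top Hw>0$, where $H:=\nabla^2\log f(\xi)$. By homogeneity,
$H\xi=-\nabla\log f(\xi)$ and $\xi^\top H\xi=-d$. Replace $w$ by the point of
the line $w+\R\xi$ that maximizes the form $H$. Then $w^\top Hw>0$ still holds,
and $\nabla f(\xi)\cdot w=0$.

Let $Q(y):=y^\top\nabla^2f(\xi)\,y$. This is a positive multiple of
$\partial_\xi^{\,d-2}f$, so it belongs to the class by Lemma~\ref{lem:ops}. We
have
\[
Q(\xi)=d(d-1)f(\xi)>0,\qquad
Q(w)=f(\xi)\,w^\top Hw>0,\qquad
\xi^\top\nabla^2f(\xi)\,w=0 .
\]
For small $\varepsilon>0$ the vectors $\xi^\pm:=\xi\pm\varepsilon w$ are
positive, and
\[
Q(s\xi^++t\xi^-)=Q(\xi)(s+t)^2+\varepsilon^2Q(w)(s-t)^2
\]
is a positive multiple of $\gamma s^2+2st+\gamma t^2$ for some $\gamma>1$.
Substitute $y_i\mapsto\xi_i^+s_i+\xi_i^-t_i$ in $Q$, and average each of the
blocks $(s_i)$ and $(t_i)$ into two ports. Up to a constant, this gives the
case $L=1$ of
\[
V_L:=\gamma^L(s_1s_2+t_1t_2)+\tfrac12(s_1+s_2)(t_1+t_2).
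\]

Join the $t$-ports of $V_L$ to the $s$-ports of $V_1$. The two factors must
take equally many of their own $s$-ports. If this number is $0$ or $2$, the
weight is $\gamma^{L+1}$. If it is $1$, there are two internal configurations,
each of weight $\frac14$. The result is therefore $V_{L+1}$. Since $\gamma>1$,
we have $\gamma^{-L}V_L\to E_2$.

Joining one $t$-port of $E_k$ to one $s$-port of $E_2$ gives $E_{k+1}$. The
remaining signature $E_1$ is a linear form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Let $h$ be a homogeneous signature of degree $d$. Ports on which $h$ does not
depend are supplied by copies of $\delta_0$, so we may assume that there are
none and that $d\ge1$.

For each $S$ in the support of $h$, take a copy of $E_d$ with $s$-ports
$s_{S,1},\dots,s_{S,d}$ and $t$-ports $x_{S,i}$, $i\in S$. Also take the $d$
linear forms
\[
\ell_1=\sum_Sh_S\,y_{S,1},\qquad \ell_j=\sum_Sy_{S,j}\quad(2\le j\le d),
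\]
and join $y_{S,j}$ to $s_{S,j}$. Each $\ell_j$ takes exactly one edge, while
each copy of $E_d$ takes all or none of its $s$-ports. In a configuration of
positive weight, all the $\ell_j$ must therefore select the same $S$. The
gadget polynomial is $\sum_Sh_S\prod_{i\in S}x_{S,i}$. Averaging each block
$(x_{S,i})_{S\ni i}$ into one port $x_i$ gives $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By \cite{AK}, there is $\delta>0$ such that it is NP-hard to approximate the
independence number $\alpha$ of a cubic graph within a factor $1+\delta$. If
the graph has $\nu$ vertices, then $\alpha\ge\nu/4$.

Fix a large integer $K$, depending only on $\delta$. Let $h$ be the signature
on six ports with $h_{\{1,2,3\}}=2^K$, with $h_S=1$ for all other sets of size
three, and with $h_S=0$ otherwise. Fix a gadget over $\cF$ such that a positive
rational multiple $h'$ of its polynomial satisfies $|h'_S-h_S|\le\frac12$ for
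all $S$. Let $\cF_0$ be the set of signatures in this gadget, and let $n_0$ be
its number of vertices.

Given a cubic graph, replace each edge by a red and a blue copy. Place $h'$ at
each vertex, with the red edges at ports $1,2,3$, and let $Z'$ be the total
weight. Call a vertex \emph{special} in a configuration if it takes exactly its
three red edges. The special vertices are independent. There are $2^{3\nu}$
configurations, and one with $j$ special vertices has weight at most
$2^{\nu+Kj}$.

Conversely, fix a maximum independent set. Give it all red edges incident to
it, assign the other red edges arbitrarily, and give each blue edge to the end
that did not get its red copy. Every vertex then takes exactly three edges, so
the weight is at least $2^{K\alpha-\nu}$. Thus
\begin{equation}\label{eq:sandwich}
2^{K\alpha-\nu}\le Z'\le2^{K\alpha+4\nu}.
\end{equation}
Replacing each $h'$ by the gadget gives a network over $\cF_0$ with
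$n=n_0\nu$ vertices, whose total weight is a known multiple of $Z'$. With
$c:=2^{1/n_0}$, an approximation within $c^n$ determines $\alpha$ up to an
additive error $5\nu/K\le20\alpha/K$. For large $K$ this is NP-hard.

A random configuration of this network induces one on the red and blue edges,
with probability proportional to its $h'$-weight. By \eqref{eq:sandwich}, the
probability of having at most $\alpha-6\nu/K$ special vertices is at most
$2^{-\nu}$. A sampler with error $1/2$ would therefore find an independent set
of size at least $(1-24/K)\alpha$ with probability at least $1/4$. For large
$K$, this implies $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

Throughout this subsection, $f$ is not log-concave and
$\cC:=\gen{\cB\cup\{f\}}$. By taking limits, $\cC$ contains all nonzero affine
forms with nonnegative real coefficients.

\subsubsection*{High-level proof outline}

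The chain in Lemma~\ref{lem:chain} relies on conservation of degree, which is
now absent. We amplify by taking powers instead. The coefficients of a large
power of $f$ have a concave exponential profile, whatever $f$ is. Multiplying
them by factorials changes this: the new profile is concave only if $f$ is
log-concave. Lemma~\ref{lem:factorial} shows that averaging signatures can
supply exactly these factorials.

Lemma~\ref{lem:profile} then produces a one-dimensional profile that is not
concave. After a suitable tilt, it describes a random variable with two
separated phases. Lemma~\ref{lem:phases} turns the phases into an equality
constraint, from which every signature can be built.

It is convenient to work with polynomials of higher degree. Call a polynomial
\emph{available} if it is obtained from a member of $\cC$ by identifying ports
in blocks. The \emph{polarization} $\Pol_k$ of a variable $y$ replaces $y^a$ by
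$e_a(x_1,\dots,x_k)/\binom ka$ for $a\le k$, and by $0$ for $a>k$. By
\eqref{eq:avg}, polarizing all the variables of an available polynomial gives a
member of $\cC$, or zero. In particular, available multiaffine polynomials
belong to $\cC$.

Available polynomials are closed under products, positive scalar multiples,
polarization, nonnegative affine substitutions and partial derivatives,
whenever the result is nonzero. For $\partial_y$, polarize $y$ into
$k\ge\deg_yP$ ports, differentiate in one of them, and identify the others;
this gives $k^{-1}\partial_yP$. We write $(b)_s:=b(b-1)\cdots(b-s+1)$.

\begin{lemma}[Factorial weights]\label{lem:factorial}
Let $L>t\ge0$ be integers and let $\lambda>0$. Suppose that $P$ is available
and divisible by $y^t$, and put $F(a):=\partial_y^aP|_{y=0}$, a polynomial in
the other variables. Then
\begin{equation}\label{eq:fact}
\sum_{s=0}^t\lambda^{-s}e_{t-s}(x_1,\dots,x_t)
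\sum_{b=0}^L(b)_s\,\lambda^bF(L-b)
\end{equation}
is available or zero. For any available $P$ and integers $0\le a_0<a_1$, the
same holds for
\begin{equation}\label{eq:window}
\sum_{a=a_0}^{a_1}\lambda^a\,\partial_y^aP|_{y=0}.
\end{equation}
\end{lemma}

\begin{proof}
The signature
\[
R:=\Pol_{L-t}(e^{\lambda y})
=\lim_{j\to\infty}\Pol_{L-t}\big((1+\lambda y/j)^j\big)
\]
belongs to $\cC$. Its coefficients on sets of size $i$ add up to $\lambda^i/i!$,
for $0\le i\le L-t$.

Polarize the variable $y$ of $P$ into $L$ ports. Every set of $L-b$ of these
ports then has coefficient $F(L-b)\,b!/L!$. Join $L-t$ of the ports to $R$ and
call the others $x_1,\dots,x_t$. Fix a set of $t-s$ free ports to be taken. If
$P$ leaves $b$ of its $L$ ports untaken, then $R$ takes $b-s$ edges. The
coefficient of the fixed set is therefore
\[
\frac1{L!}\sum_{b=s}^{L-t+s}F(L-b)\,\frac{b!}{(b-s)!}\,\lambda^{b-s}.
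\]
The sum may be extended to $0\le b\le L$, since $(b)_s=0$ for $b<s$ and
$F(L-b)=0$ for $b>L-t$. This proves the first claim. For the second, apply the
first to $\partial_y^{a_0}P$, with $t=0$, $L=a_1-a_0$, and $\lambda^{-1}$ in
place of $\lambda$.
\end{proof}

\begin{lemma}[A nonconcave profile]\label{lem:profile}
There are a compact interval $W\subset(0,\infty)$, a continuous function
$\varphi:W\to\R$ that is not concave, and available univariate polynomials
$P_M$ with the following property. As $M\to\infty$,
\begin{equation}\label{eq:profile}
\log P_M^{(a)}(0)=M\varphi(a/M)+\beta_Ma+c_M+o(M)
\end{equation}
uniformly over integers $a\in MW$, where $\beta_M,c_M$ do not depend on $a$.
\end{lemma}

\begin{proof}
We may assume that $f$ depends on all of its $r$ ports. Choose $\xi>0$ such
that $\nabla^2\log f(\xi)$ has a positive eigenvalue, and put
$G(z):=f(\xi/2+z)$. This signature is available, and its constant and linear
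coefficients are positive. Hence
$\Lambda(\theta):=\log G(e^{\theta_1},\dots,e^{\theta_r})$ has a positive
definite Hessian, and $\nabla\Lambda$ is a diffeomorphism from $\R^r$ onto an
open set $\Omega\subset(0,\infty)^r$. Let $\Lambda^*$ be the Legendre transform
of $\Lambda$, and define on $\Omega$
\[
\Phi(\rho):=-\Lambda^*(\rho)+\sum_i(\rho_i\log\rho_i-\rho_i).
\]
Write $z_i=e^{\theta_i}$, $\rho=\nabla\Lambda(\theta)$,
$\Sigma=\nabla^2\Lambda(\theta)$ and $\Delta=\diag(\rho)$. Then
\[
\diag(z)\,\nabla^2\log G(z)\,\diag(z)=\Sigma-\Delta,
\qquad
\nabla^2\Phi(\rho)=\Delta^{-1}-\Sigma^{-1}.
\]
One of these matrices is negative semidefinite if and only if the other is.
Taking $z=\xi/2$ shows that $\nabla^2\Phi$ has a positive eigenvalue somewhere
in $\Omega$. Also, by Lemma~\ref{lem:types} and Stirling's formula,
\begin{equation}\label{eq:derivs}
\log\partial^\alpha(G^M)(0)=M\Phi(\alpha/M)+\Big(\sum_i\alpha_i\Big)\log M+O(\log M),
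\end{equation}
uniformly for $\alpha/M$ in a compact subset of $\Omega$.

It remains to reduce to one variable. Choose an inclusion-minimal
$I\subseteq[r]$ such that the principal submatrix $(\nabla^2\Phi)_{II}$ has a
positive eigenvalue at some point $\rho^\circ\in\Omega$. Pick $j\in I$ and put
$J:=I\setminus\{j\}$. By minimality, $(\nabla^2\Phi)_{JJ}\preceq0$ throughout
$\Omega$. Let $w$ be supported on $I$ with
$w^\top\nabla^2\Phi(\rho^\circ)w>0$; necessarily $w_j\ne0$.

Let $g:=\nabla\Phi(\rho^\circ)$ and $\Psi(\rho):=\Phi(\rho)-g\cdot\rho$. Choose
$\delta>0$ so that the closed box with intervals
$W_i:=[\rho_i^\circ-\delta,\rho_i^\circ+\delta]$ lies in $\Omega$. For
$\sigma\in W:=W_j$, set
\[
\varphi(\sigma):=\max\big\{\Psi(\rho):\ \rho_j=\sigma,\
\rho_i\in W_i\text{ for }i\in J,\ \rho_i=\rho_i^\circ\text{ for }i\notin I\big\}.
\]
This function is continuous. Since $\Psi$ is concave in the coordinates $J$ and
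$\nabla\Psi(\rho^\circ)=0$, we have $\varphi(\rho^\circ_j)=\Psi(\rho^\circ)$.
On the other hand, for small $\varepsilon>0$,
\[
\varphi(\rho_j^\circ\pm\varepsilon w_j)\ge\Psi(\rho^\circ\pm\varepsilon w)>\Psi(\rho^\circ).
\]
Thus $\varphi$ is not concave.

Now start from $G^M$. For $i\notin I$, differentiate
$\lfloor M\rho_i^\circ\rfloor$ times in $z_i$ and set $z_i=0$. For $i\in J$,
apply \eqref{eq:window} to $z_i$, summing over the integers in $MW_i$ with
$\lambda=e^{-g_i}/M$. Let $P_M$ be the resulting available polynomial in $z_j$.
Each $P_M^{(a)}(0)$ is a sum of at most $M^{O(1)}$ positive terms, whose sizes
are given by \eqref{eq:derivs}. The uniform continuity of $\Psi$ on the box
gives \eqref{eq:profile}, with $\beta_M=g_j+\log M$.
\end{proof}

\begin{lemma}[Two phases give equality]\label{lem:phases}
For every $t\ge1$, the signature $1+x_1\cdots x_t$ belongs to $\cC$.
\end{lemma}

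\begin{proof}
Take $\varphi$ and $P_M$ from Lemma~\ref{lem:profile}. Some point of the graph
of $\varphi$ lies strictly below a chord. Passing to the maximal interval around
that point on which this holds, we find $\sigma_0<\sigma_1$ such that $\varphi$
lies strictly below its chord over $[\sigma_0,\sigma_1]$ at every interior
point. Put
\[
a_0:=\lceil M\sigma_0\rceil,\qquad a_1:=\lfloor M\sigma_1\rfloor,\qquad
D:=a_1-a_0,\qquad L:=D+t .
\]
Apply \eqref{eq:fact} to $y^tP_M^{(a_0)}(y)$. Its derivative of order $L-b$ at
zero is $(L-b)_t\,P_M^{(a_1-b)}(0)$ for $0\le b\le D$, and vanishes for $b>D$.
Let $B$ be the random variable on $\{0,\dots,D\}$ with
\[
\pi(b):=\PP(B=b)\ \propto\ (L-b)_t\,P_M^{(a_1-b)}(0)\,\lambda^b .
\]
We conclude that $\sum_s\lambda^{-s}\,\E[(B)_s]\,e_{t-s}(x)\in\cC$. Rescaling
the ports and multiplying by a constant, we get
\begin{equation}\label{eq:moments}
\sum_{s=0}^t\frac{\E[(B)_s]}{\mu^s}\,e_{t-s}(x)\in\cC
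\qquad\text{for all }\lambda,\mu>0 .
\end{equation}

Fix $\eta\in(0,\frac12)$. By \eqref{eq:profile} and the choice of
$\sigma_0,\sigma_1$, there is $c_\eta>0$ such that, for large $M$ and
$\eta D\le b\le(1-\eta)D$,
\[
\log\pi(b)\le\Big(1-\frac bD\Big)\log\pi(0)+\frac bD\log\pi(D)-c_\eta M\le-c_\eta M .
\]
This holds for every $\lambda$, because all terms affine in $b$ cancel, and
$\log\,(L-b)_t=O(\log M)$. Hence $\PP(\eta\le B/D\le1-\eta)\to0$, uniformly in
$\lambda$.

Fix $\varepsilon\in(0,1)$. As $\lambda$ runs from $0$ to $\infty$, the
probability $\PP(B>D/2)$ varies continuously from $0$ to $1$. Choose
$\lambda=\lambda_M$ so that it equals $\varepsilon$. Then $B/D$ converges in law
to a Bernoulli variable of mean $\varepsilon$, so
$\E[(B)_s]/D^s\to\varepsilon$ for $1\le s\le t$. Taking
$\mu=D\varepsilon^{1/t}$ in \eqref{eq:moments} and letting $M\to\infty$ gives
\[
e_t(x)+\sum_{s=1}^t\varepsilon^{1-s/t}\,e_{t-s}(x)\in\cC .
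\]
As $\varepsilon\to0$, this tends to $x_1\cdots x_t+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Joining the port $y$ of $P_0+yP_1$ to the signature $1+uv$ at $v$ gives
$P_1+uP_0$. Applying this to $1+y\,x_1\cdots x_k$, Lemma~\ref{lem:phases} shows
that $u+x_1\cdots x_k\in\cC$ for every $k\ge0$.

Let $h$ be any signature. Start with the linear form $\sum_Sh_Sy_S$, and join
each $y_S$ to the port $u$ of a copy of $u+\prod_{i\in S}x_{S,i}$. The gadget
polynomial is $\sum_Sh_S\prod_{i\in S}x_{S,i}$. Identifying the ports $x_{S,i}$
with $x_i$ shows that $h$ is available. Since $h$ is multiaffine, it belongs to
$\cC$.
\end{proof}

\begin{remark}
Five ports are needed for the hardness of \eqref{eq:had}, unless
$\mathrm{NP}=\mathrm{RP}$. Indeed, a homogeneous log-concave signature on at
most four ports has a log-concave dual, so \eqref{eq:CL} applies to products of
such signatures. Linear forms, monomials and their duals are real stable, which
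leaves the quadratics $g$ on four ports. Such a $g$ is log-concave exactly when
its Hessian has one positive eigenvalue. The Hessian is nonnegative with trace
zero, so by Perron--Frobenius this happens exactly when its determinant is
nonpositive. The determinant depends only on $g_{12}g_{34}$, $g_{13}g_{24}$ and
$g_{14}g_{23}$, which are unchanged by duality.
\end{remark}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:T}
Every $T_{N,k}$ is Lorentzian, and hence log-concave.
\end{lemma}

\begin{proof}
We use three results of Br\"and\'en and Huh \cite{BH}. A bivariate form
$\sum_ac_au^{N-a}x^a$ with nonnegative coefficients is Lorentzian if and only
if the sequence $c_a/\binom Na$ is log-concave and has no internal zeros
(Example~2.26). Polarizing each variable into at least as many ports as its
degree preserves the Lorentzian property (Proposition~3.1). Lorentzian
polynomials are the homogeneous strongly log-concave polynomials, and in
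particular are log-concave (Theorem~2.30).

By the first result, $\sum_{a\le\min(N,k)}\binom Nau^{N-a}x^a$ is Lorentzian.
Polarizing $u$ into $N$ ports and $x$ into $k$ ports gives \eqref{eq:T}.
\end{proof}

\begin{lemma}\label{lem:types}
Let $G$ be a signature on $r$ ports with positive constant and linear
coefficients. Define $\Lambda$, $\Lambda^*$ and $\Omega$ as in the proof of
Lemma~\ref{lem:profile}. Then, as $M\to\infty$,
\[
\log\,[z^\alpha]\,G^M=-M\Lambda^*(\alpha/M)+O(\log M),
\]
uniformly over integer vectors $\alpha$ with $\alpha/M$ in a compact subset of
$\Omega$.
\end{lemma}

\begin{proof}
This is the method of types. Choose $\theta$ with
$\nabla\Lambda(\theta)=\alpha/M$, and let
$\pi(S):=G_S\exp\big(\sum_{i\in S}\theta_i-\Lambda(\theta)\big)$. If
$S_1,\dots,S_M$ are independent with law $\pi$, then
\[
[z^\alpha]\,G^M=e^{-M\Lambda^*(\alpha/M)}\;
\PP\big(\mathbf 1_{S_1}+\dots+\mathbf 1_{S_M}=\alpha\big).
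\]
It suffices to bound the probability below by $M^{-O(1)}$. Since $\theta$ ranges
over a compact set, $\pi$ is bounded away from zero on the support of $G$,
which contains the empty set and all singletons.

Put $n_S:=\lfloor M\pi(S)\rfloor$ for $|S|\ge2$. Then choose the integers
$n_{\{i\}}$ so that $\sum_{S\ni i}n_S=\alpha_i$, and $n_\emptyset$ so that
$\sum_Sn_S=M$. We have $n_S=M\pi(S)+O(1)$ for every $S$, so all $n_S$ are
nonnegative for large $M$. By Stirling's formula, the probability that each $S$
occurs exactly $n_S$ times is at least $M^{-O(1)}$.
\end{proof}

\end{document}
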